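\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\bdry}{\partial}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}

\title{Rational subtangle replacements between rational tangles with any number of strands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baker and Buck classified the rational subtangle replacements (RSR) between rational tangles of two strands, together with their sites. We treat rational tangles with any number of strands. For distance at least two we give the complete classification. For every distance we show that the site is an overpass: there is a diagram whose only crossings are those at which the site passes over the tangle. Consequently a knot in a handlebody that has a nontrivial handlebody surgery, and is strongly inverted by a hyperelliptic involution, has bridge number at most two. Without the symmetry the bridge number is known to be unbounded.
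\end{abstract}

\maketitle

\section{Introduction}

A crossing change or a banding may be performed along an arbitrarily complicated arc. If the tangles before and after the move are both as simple as possible, must the arc be simple too? Which pairs of tangles arise, and where can the arc lie?

Both moves are \emph{rational subtangle replacements} (RSR), of distance $2$ and $1$ respectively. The arc is the \emph{site} of the RSR. Baker and Buck \cite[Theorem 1.1]{BB} answered these questions for rational tangles of two strands. They found two families, O and I, that occur at every distance, and three more that occur only at distance $1$. Their proof starts from the classification by Berge \cite{Be} and Gabai \cite{Ga} of knots in solid tori with solid torus surgeries.

Rational tangles with $n$ strands are the two halves of an $n$--bridge presentation, and tangles with more than two strands also arise as models of protein--DNA complexes \cite{DLV}. The branched double cover of a rational $n$--tangle is a handlebody of genus $n-1$. For $n\geq3$ there is no classification of surgeries to start from, so at distance $1$ we work with the tangles directly.

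\subsection{RSR between rational tangles}

A site $\alpha$ on a rational tangle $\tau\subset B$ is \emph{level} if it can be slid onto an arc of $\bdry B$ joining two endpoints of $\tau$. It is an \emph{overpass} if $\tau\cup\alpha$ has a diagram on $\bdry B$ in which neither $\tau$ nor $\alpha$ crosses itself and $\alpha$ is on top at every crossing. Level sites are overpasses. Precise definitions are in Section~\ref{sec:defn}.

\begin{thm}\label{thm:main}
Suppose an RSR of distance $d\geq1$ at the site $\alpha$ takes a rational $n$--tangle $\tau$ to a rational $n$--tangle $\tau'$. Then $\alpha$ is an overpass.

If $d\geq2$, then the RSR belongs to one of the following families.
\begin{itemize}
\item[O.] The site is the core arc of a two-strand tangle that is split off from $\tau$ by disks, and the RSR is the full replacement of that tangle.
\item[I.] The site is level along an arc $a\subset\bdry B$, and the RSR inserts $\pm d$ half twists along $a$.
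\end{itemize}
Conversely, every RSR in these two families produces a rational tangle.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:reduce} we may assume that $n\geq2$ and that $\alpha$ meets every disk splitting $\tau$. Now apply Proposition~\ref{prop:d>1} if $d\geq2$ and Proposition~\ref{prop:d=1} if $d=1$. The converse is clear in family O. In family I, $\tau'$ is the image of $\tau$ under a homeomorphism of $B$.
\end{proof}

In particular this determines all crossing changes between rational tangles. The main content, however, is the case $d=1$, where the bounds obtained do not depend on $n$.

\begin{cor}\label{cor:main}
\begin{enumerate}
\item For every RSR $\rho\mapsto\rho'$ between rational $n$--tangles there is a rational $(n+2)$--tangle $\omega$ such that the two tangles are $\omega\cup\rho$ and $\omega\cup\rho'$, glued along the same four-punctured disk.
\item Let $K$ be a knot in a handlebody $H$ that is strongly inverted by a hyperelliptic involution of $H$. If a nontrivial surgery on $K$ yields a handlebody, then $K$ has bridge number at most $2$ with respect to $\bdry H$.
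\end{enumerate}
\end{cor}

\begin{proof}
An overpass consists of an arc in $\bdry B$ and two legs lying in a system of bridge disks. Removing a neighborhood of it cuts these $n$ disks into $n+2$ bridge disks, which proves (1). In (2), the surgery descends to an RSR between rational tangles by Lemma~\ref{lem:cover}. The overpass lifts to two arcs in $\bdry H$ and two arcs that are simultaneously parallel into $\bdry H$.
\end{proof}

\subsection{Earlier work}

Gabai \cite{Ga} proved that a knot in a solid torus with a nontrivial solid torus surgery has bridge number at most $1$.Wu \cite{Wu2} conjectured the same for handlebodies of higher genus, where Frigerio, Martelli and Petronio \cite{FMP} found many $1$--bridge examples. Bowman \cite{Bo} disproved the conjecture, and Baker, Bowman and Luecke \cite{BBL} showed that the bridge number is unbounded in every genus above one. So Corollary~\ref{cor:main}(2) fails without the involution.

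For $d\geq2$ the essential input is due to Wu \cite{Wu1} and Culler, Gordon, Luecke and Shalen \cite{CGLS}; we only carry it down to the tangle.

For $d=1$ we use the pair of labelled graphs that Scharlemann \cite{Sc} introduced for band sums; see also Eudave-Mu\~noz \cite{EM}. Section~\ref{sec:graphs} follows Scharlemann's method, with proofs included. The use of torsion to exclude a face comes from the theory of Scharlemann cycles \cite{CGLS,GL}. Pushing a knot to the boundary along bigons goes back to Gabai \cite{Ga}. The new step is Theorem~\ref{thm:cluster}, which collapses all the edges of the graphs to a single arc.

For $d=1$ and $n\geq3$ our result is a normal form for the site. It is not a list like the one that \cite{BB} provides for $n=2$, and we do not know whether the bound $2$ in Corollary~\ref{cor:main}(2) can be lowered to $1$.

\subsection{Overview}
Definitions and reductions are in Section~\ref{sec:defn}. Section~\ref{sec:RSR} treats distance at least $2$ and states the result for distance $1$, which is proved in Section~\ref{sec:sites}. That section closes with a conjecture.

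\section{Basic definitions}\label{sec:defn}

\subsection{Tangles}
A \emph{tangle} is a properly embedded $1$--manifold $\tau$ with nonempty boundary in a ball $B$. A \emph{bridge disk} is a disk bounded by a strand and an arc in $\bdry B$, its \emph{shadow}, and otherwise disjoint from $\tau$. A \emph{rational $n$--tangle} consists of $n$ strands that have disjoint bridge disks.

A \emph{splitting disk} is a properly embedded disk that misses $\tau$ and has endpoints of $\tau$ on both sides. The union of two rational tangles along a disk containing at most one endpoint is rational.

\subsection{Rational subtangle replacements}
A \emph{site} is an arc $\alpha$ in the interior of $B$ that meets $\tau$ exactly in its endpoints. Isotopies of $\alpha$ may slide these endpoints along $\tau$. A neighborhood of $\alpha$ meets $\tau$ in a rational $2$--tangle $\rho$ with \emph{core arc} $\alpha$. An RSR replaces $\rho$ by another rational $2$--tangle $\rho'$. Its \emph{distance} is $d$ if the boundaries of the splitting disks of $\rho$ and $\rho'$ meet minimally in $2d$ points.

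The site is \emph{level} if it is isotopic to an arc of $\bdry B$ that meets $\tau$ exactly in its two ends, pushed slightly inwards. It is an \emph{overpass} if it is isotopic to $\alpha_1\cup\alpha_0\cup\alpha_2$, pushed slightly inwards, where
\begin{itemize}
\item $\alpha_0$ is an embedded arc in $\bdry B-\tau$, and
\item the \emph{legs} $\alpha_1,\alpha_2$ are disjoint arcs in a system of $n$ disjoint bridge disks, each running from a strand to its shadow.
\end{itemize}
The arc $\alpha_0$ may cross the shadows any number of times.

\subsection{Branched double covers}
Let $H$ and $H'$ be the double covers of $B$ branched over $\tau$ and $\tau'$, and let $\iota$ be the covering involution. When $\tau$ is rational, $\iota$ is called \emph{hyperelliptic}. The site lifts to a knot $K\subset H$ with exterior $X$. The manifolds $H$ and $H'$ are fillings of $X$ along slopes $\gamma,\gamma'$ at distance $d$ \cite{Mo}.

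The equivariant loop theorem \cite{MY} says that if $\bdry H$ compresses in $H$, or in $X$, then it has a compressing disk there that is invariant or disjoint from its image under $\iota$. Such a disk descends to a splitting disk, to a bridge disk, or to a \emph{cut disk}. A cut disk meets $\tau$ once and has at least three endpoints on each side. The frontier of a neighborhood of a bridge disk is a splitting disk, so the second case reduces to the first.

\begin{lemma}\label{lem:cover}
A tangle is rational if and only if $H$ is a handlebody. If $\tau$ is rational, $n\geq2$, and $\alpha$ meets every splitting disk, then $\bdry H$ is incompressible in $X$ and $X$ is irreducible.
\end{lemma}

\begin{proof}
The first statement is standard. The cover of a rational tangle is clearly a handlebody. If $H$ is a ball, then $\tau$ is an unknotted arc \cite{Wa}. If $H$ is a handlebody of positive genus, cut along a splitting disk or cut disk and use induction.

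Suppose $\bdry H$ compresses in $X$. Then some cut disk misses $\alpha$. The side not containing $\alpha$ is a rational tangle with at least two strands. A strand on that side which misses the cut disk has a bridge disk missing it too. This gives a splitting disk disjoint from $\alpha$, a contradiction. Hence $\bdry H$ is incompressible in $X$. In particular $K$ lies in no ball, so $X$ is irreducible.
\end{proof}

\begin{lemma}\label{lem:reduce}
It suffices to prove Theorem~\ref{thm:main} when $n\geq2$ and $\alpha$ meets every splitting disk.
\end{lemma}

\begin{proof}
If a splitting disk misses $\alpha$, discard the side not containing $\alpha$. By Lemma~\ref{lem:cover}, what remains is an RSR between rational tangles with fewer strands. Each conclusion of the theorem survives gluing the other side back, since shadows and boundary arcs can be moved off the gluing disk.

If $n=1$, then $K$ is a knot in a ball with a nontrivial surgery yielding a ball, so $K$ is unknotted \cite{GL}. Cap off $B$ with a ball containing a trivial arc. The complement of the site becomes a rational $2$--tangle at distance $1$ from both $\rho$ and $\rho'$. A bridge disk for its strand through the cap shows that $\alpha$ is level, and that $\rho'$ differs from $\rho$ by half twists along the corresponding boundary arc. This is family I.
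\end{proof}

\section{RSR between rational tangles}\label{sec:RSR}

From now on $\tau$ is rational, $n\geq2$, and $\alpha$ meets every splitting disk of $\tau$.

\subsection{Distance $2$ and greater RSR}

\begin{thm}[{\cite[Theorem 1]{Wu1}, \cite[Theorem 2.4.3]{CGLS}}]\label{thm:wu}
Let $X$ be a compact orientable irreducible $3$--manifold with a torus boundary component $T$ and another boundary component $S$ that is incompressible. Suppose $S$ compresses after filling $T$ along each of two slopes $\gamma,\gamma'$ at distance at least $2$. Then either $X\cong T\times I$, or an essential annulus joins $S$ to $T$ and its slope on $T$ has distance $1$ from both $\gamma$ and $\gamma'$.
\end{thm}

\begin{prop}\label{prop:d>1}
If $d\geq2$ and $\tau'$ has a splitting disk, then the RSR belongs to family O or I.
\end{prop}

\begin{proof}
Apply Theorem~\ref{thm:wu}. If $X\cong T\times I$, then $n=2$ and $\alpha$ is the core arc, as in \cite{BB}.

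Otherwise the component of the characteristic submanifold of $X$ that contains $T$ is Seifert fibered, and the annulus is vertical in it. This component and its fibration may be taken invariant under $\iota$ \cite{JR,MS}. In the quotient of its base by $\iota$, choose an arc from $T$ to $\bdry H$ that avoids the singular set. This gives a vertical annulus $A$ disjoint from $\iota A$. Its slope is longitudinal, so $A\cup\iota A$ extends to an invariant annulus $\widehat A\subset H$ containing $K$. This descends to a twice-punctured disk containing $\alpha$.

Since $K$ lies in no ball, $\widehat A$ is incompressible. It is therefore $\bdry$--compressible in the handlebody $H$. The resulting disk can be pushed off $K$, so it is inessential by Lemma~\ref{lem:cover}. Thus $\widehat A$ is parallel into $\bdry H$.

The region of parallelism covers a rational $2$--tangle at distance $1$ from the boundary of the twice-punctured disk. This tangle is therefore the product of that disk with an interval, and so $\alpha$ is level. Both $\rho$ and $\rho'$ have distance $1$ from the slope of $A$. Hence they differ by $\pm d$ half twists in that disk, and these twists slide through the product to $\bdry B$.
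\end{proof}

\subsection{Distance $1$ RSR}

\begin{prop}\label{prop:d=1}
If $d=1$ and $\tau'$ has a splitting disk, then $\alpha$ is an overpass.
\end{prop}

Neither proposition requires $\tau'$ to be rational.

\section{Sites of distance $1$ RSR}\label{sec:sites}

We assume the hypotheses of Proposition~\ref{prop:d=1} throughout this section.

\subsection{Two graphs}\label{sec:graphs}
The RSR is a banding. That is, a square $D$ meets $\tau$ in its left and right sides, and $\tau'$ is obtained by exchanging these for the top and bottom sides. Every horizontal segment of $D$ is a copy of $\alpha$. Let $N$ be a thin regular neighborhood of $D$.

Let $P$ be a union of $n-1$ splitting disks for $\tau$ that cut $B$ into balls with one strand each. Let $Q$ be a splitting disk for $\tau'$. Arrange that $P$ meets $D$ in $p$ vertical segments and $Q$ meets $D$ in $q$ horizontal segments. Choose $P$ and $Q$ to minimize $p$ and $q$, and then the number of components of $(P\cap Q)-N$. Our hypothesis on $\alpha$ gives $p,q\geq1$.

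The disks of $P\cap N$ are the \emph{columns}, numbered $1,\dots,p$ from left to right. The disks of $Q\cap N$ are the \emph{rows}, numbered $1,\dots,q$ from bottom to top. The arcs of $P\cap Q$ outside $N$ are the \emph{edges}. They form a graph in $P$ whose vertices are the columns, and a graph in $Q$ whose vertices are the rows.

An edge is an \emph{interior}, \emph{boundary} or \emph{free} edge according as it has $0$, $1$ or $2$ ends on $\bdry B$. For each column $i$ and row $j$ there are two edge ends $(i,j,\pm)$, one on each side of $D$. The ends around a row lie in the columns $1,\dots,p,p,\dots,1$ in this order, and similarly around a column. The arcs between consecutive ends are \emph{corners}. The two corners of a vertex that join equal labels are its \emph{tips}.

A disk in $P$ or $Q$ is \emph{empty} if no vertex lies in its interior. In this subsection only, an interior edge is \emph{flat in $P$} if its ends lie in the same row, and \emph{flat in $Q$} if they lie in the same column.

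\begin{lemma}\label{lem:basic}
The following hold, and also with the roles of $P$ and $Q$ exchanged.
\begin{enumerate}
\item[(a)] No circle of $(P\cap Q)-N$ bounds an empty disk in $P$, and no free edge cuts one off.
\item[(b)] No edge joins $(i,j,+)$ to $(i,j,-)$.
\item[(c)] Suppose a disk face of $P$ has only interior edges, and that as we go around it no edge leads to a higher row. Then all its edges are flat in $P$.
\item[(d)] No loop bounds an empty disk in $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Surger the other surface along an innermost or outermost empty disk. If $Q$ is split in two, one half is a splitting disk. If a disk of $P$ is split in two, one complementary ball contains no strand, and we discard a disk bordering it. In every case minimality is contradicted.

(b) Such an edge closes up to a curve bounding disks $\Delta\subset P$ and $\Delta'\subset Q$. The first misses $\tau$, so the second meets $\tau$ an even number of times. But $\Delta'$ contains exactly one end of the $j$th horizontal segment, and both or neither end of each other one.

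(c) Give the corner between rows $j$ and $j+1$ the height $j+\frac12$, and give the tips the heights $\frac12$ and $q+\frac12$. The face lies in one component of $B-Q$, so its corner heights differ by even integers. Passing along an edge raises the height by at most $1$. Hence all corners have the same height.

If some edge is not flat, this height is $j+\frac12$ with $1\leq j<q$, and every non-flat edge leads from row $j+1$ to row $j$. Tube $Q$ along the strip of $D$ between these two rows. The boundary of the face runs over the tube a nonzero number of times algebraically. Compressing along the face gives a disk with the same boundary as $Q$ and $q-2$ rows, a contradiction. The argument applies equally to the system $P$, whose dual graph is a tree.

(d) An innermost loop would bound a face with one edge, contrary to (b) and (c).
\end{proof}

\begin{lemma}\label{lem:trap}
There is no nonempty set $Z$ of columns such that every edge end at $Z$ belongs to an interior edge whose other end is either in a higher row, or in the same row and in a column of $Z$. The same holds with ``lower'' in place of ``higher'', and with rows and columns exchanged.
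\end{lemma}

\begin{proof}
Suppose $Z$ exists. Let $s$ be the number of columns strictly between its first and last members. We work in $Q$. Call a disk $R$ bounded by interior edges and arcs of rows \emph{small} if it is not empty and at most $2s+3$ edge ends enter it from $\bdry R$.

Consider a loop at a row $b$, with ends in $Z$, whose disk contains no row higher than $b$. Every edge that enters this disk from $b$ in a column of $Z$ is again such a loop. An innermost one has ends that are consecutive among the ends at $b$ in columns of $Z$. By Lemma~\ref{lem:basic}(b), the arc of $b$ between them contains no tip, so it contains at most $s$ ends. The disk of this innermost loop is small by Lemma~\ref{lem:basic}(d). Applying this to the row $q$ shows that small disks exist and that $|Z|\geq2$.

Take a small disk $R$ with the fewest rows in its interior, and let $b$ be the highest of them. By the previous paragraph, $b$ has no loop with ends in $Z$. So the four edges at $b$ in the first and last columns of $Z$ run to $\bdry R$. They cut $R$ into four disks.

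Two of these disks contain exactly $s$ ends on $b$ each, and at most $2s-1$ other ends in total. So one of the two has fewer than $s$ other ends. If it is empty, it contains a loop at $b$, contrary to Lemma~\ref{lem:basic}(d). Otherwise it is small and contains fewer rows than $R$.
\end{proof}

\begin{prop}\label{prop:acyclic}
The ends of an interior edge lie in different rows and in different columns. Directing interior edges toward the lower row gives no directed cycle in $P$. Directing them toward the column further left gives no directed cycle in $Q$. All faces are disks.
\end{prop}

\begin{proof}
In $P$, direct the non-flat interior edges downwards, and allow flat edges to be travelled both ways. Suppose a strongly connected component $S$ contains a non-flat edge.

Contract a maximal forest of flat edges in $S$ and delete its other flat edges. An innermost directed cycle of the resulting strongly connected graph bounds a face of that graph. Restoring the flat edges, we find a disk face $\Phi$ of $S$ whose boundary contains a non-flat edge and never leads to a higher row. By Lemma~\ref{lem:basic}(a) and (c), $\Phi$ contains a column.

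Choose $S$ and $\Phi$ so that $\Phi$ contains the fewest columns. Then the strongly connected components inside $\Phi$ contain only flat edges, and they meet no boundary edges. Any one of them either cannot reach $S$ or cannot be reached from $S$. Moving forwards from it in the first case, and backwards in the second, we arrive at a component that is a sink or a source. This contradicts Lemma~\ref{lem:trap}.

So no closed directed walk contains a non-flat edge. Together with Lemma~\ref{lem:basic}(b), this shows that $P$ has no loops. The same holds for $Q$. A flat edge in one surface is a loop in the other, so there are no flat edges.

Finally, a component of either graph without a boundary edge would contain a sink, contrary to Lemma~\ref{lem:trap}. Hence $(P\cap Q)-N$ has no circles, and all faces are disks.
\end{proof}

A \emph{bigon} is a face bounded by two boundary edges, one corner and one arc in $\bdry B$.

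\begin{lemma}\label{lem:tip}
Some bigon of $Q$ has a tip as its corner.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:acyclic} there is a column $u$ whose interior edges all lead up, and a column $u'$ whose interior edges all lead down. If both edges at a row $b$ in the column $u$ are boundary edges, they cut $Q$ into two sides; likewise for $u'$. This happens for $b=q$ and the column $u$.

Among all sides obtained in this way, choose one containing the fewest rows, and let $b$ be the row that cuts it off. If the side contains a row higher than $b$, then its highest row has two boundary edges in the column $u$, which give a smaller side. The column $u'$ excludes rows lower than $b$ in the same way. So the side is empty. It consists of bigons and contains a tip of $b$.
\end{proof}

\begin{lemma}\label{lem:threshold}
Let $\ell<r$ be columns. Let $\E$ be a set of non-free edges that includes every edge with an end in a column $\leq\ell$ or $\geq r$. Direct its interior edges leftwards. Direct its boundary edges away from $\bdry B$ in columns $\leq\ell$, toward $\bdry B$ in columns $\geq r$, and arbitrarily in between.

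Then some simple directed path in $\E$, together with an arc of $\bdry Q$, bounds an empty disk $F\subset Q$ with the following properties. No edge of $\E$ and no free edge lies in the interior of $F$. The arcs in which $F$ meets the rows contain no tips, and involve only columns in $[\ell,r]$.

In particular, every column meets a boundary edge.
\end{lemma}

\begin{proof}
Collapse $\bdry Q$ to a vertex $\infty$. Every row has incoming edges in the column $1$ and outgoing edges in the column $p$. The acyclic graph of interior edges has a source and a sink, so $\infty$ also has outgoing and incoming edges.

Choose a disk in the sphere $Q/\bdry Q$ that is minimal among those bounded by directed cycles. An edge of $\E$ inside it could be prolonged forwards and backwards to give a smaller such disk. So the disk is a face of $\E$. By Proposition~\ref{prop:acyclic} its boundary passes through $\infty$. This is $F$. It contains no free edge, by Lemma~\ref{lem:basic}(a).

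The first edge of the path ends in a column $<r$. All ends in the column $r$ belong to $\E$, so the next row arc stays in columns $\leq r$. The next edge, if it is interior, again ends in a column $<r$. Continuing, all row arcs stay in columns $\leq r$. Reading the path backwards shows that they stay in columns $\geq\ell$. The two edges at a tip belong to $\E$ and are both incoming or both outgoing, so no tip occurs.

For the last statement take $r=\ell+1$. If $p=1$, there are no interior edges.
\end{proof}

\subsection{Clusters}
Call a face \emph{admissible} if it lies in $P$, or lies in $Q$ and has no tip. A \emph{cluster} is a set of edges $A=\{e_0,\dots,e_k\}$, together with admissible faces $f_1,\dots,f_k$, such that
\begin{itemize}
\item $e_0$ is a boundary edge;
\item $\bdry f_i$ runs once over $e_i$, and its other edges are among $e_0,\dots,e_{i-1}$;
\item every column that meets an edge of $A$ meets a boundary edge of $A$.
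\end{itemize}
Let $|A|$ be the union of $N$, $\bdry B$, and these edges and faces. It collapses to $N\cup e_0\cup\bdry B$, so it is simply connected. By induction on $k$, the columns that meet $A$ form an interval.

Declare the two edges of an admissible bigon equivalent. The resulting equivalence classes of boundary edges will be called simply \emph{classes}. Each class is a cluster. A cluster that is maximal under inclusion contains every class with which it shares an edge.

\begin{thm}\label{thm:cluster}
The set of all edges is a cluster.
\end{thm}

The proof occupies this subsection and the next.

\begin{lemma}\label{lem:grow}
Let $M$ be a maximal cluster.
\begin{enumerate}
\item[(a)] If the boundary of an empty disk in $P$ runs once over an edge $e$, and its other edges lie in $M$, then $e\in M$.
\item[(b)] Let $F$ be as in Lemma~\ref{lem:threshold}. Suppose that $M$ meets $r$ and contains every edge of the path after the first, or that $M$ meets $\ell$ and contains every edge before the last. Then $M$ contains the whole path.
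\end{enumerate}
\end{lemma}

\begin{proof}
The faces in an empty disk form a tree. Working from its leaves toward the exceptional edge, we can adjoin all edges of the disk to $M$ one at a time. It remains to check the third condition on a cluster. In (a) no new column is met.

Consider the first case of (b); the second is symmetric. Any new column lies to the left of those met by $M$, and it occurs only on the first row arc of $F$. An interior edge of $F$ ending there would come from a later row arc, and so would close up a directed cycle. Hence the edges of $F$ at new columns are boundary edges.
\end{proof}

\subsection{Lobes}
Let $A$ be a class or a maximal cluster. Let $\lambda$ be a simple path of edges in $P$ with both ends on $\bdry B$. Suppose $\lambda$ has a marked edge $\epsilon$ and all its other edges lie in $A$. A \emph{lobe} of $A$ is a disk $L$ cut from $P$ by $\lambda$ that contains at least one column not on $\lambda$.

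We call $A$ the \emph{owner} of $L$. The columns on $\lambda$ form the \emph{rim} of $L$, and its other columns are \emph{inner}. A whole disk of $P$ also counts as a lobe of $A$, with $\lambda$ empty.

A lobe is \emph{nontrivial} if it contains an edge not in its owner; the edge $\epsilon$ counts. It is \emph{reduced} if it properly contains no nontrivial lobe with the same owner. Every nontrivial lobe contains a reduced nontrivial lobe with the same owner.

\begin{lemma}\label{lem:lobe}
Let $L$ be a reduced lobe that properly contains no nontrivial lobe of $A$.
\begin{enumerate}
\item[(a)] Let $\mu\subset L-\epsilon$ be a simple cycle, or a simple path with ends on $\bdry B$. Suppose exactly one edge $e$ of $\mu$ is not in $A$. Then $\mu$ bounds or cuts off an empty disk, $A$ is not maximal, and $e$ is an interior edge.
\item[(b)] If an inner column meets $A$, then all its boundary edges lie in $A$.
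\item[(c)] Every edge of $L-\epsilon$ with no end at an inner column lies in the owner of $L$.
\item[(d)] If the owner of $L$ is a class disjoint from $A$, then no edge of $A$ in $L-\epsilon$ has an end on the rim.
\item[(e)] If $A$ is maximal and $L$ is a nontrivial lobe of $A$, then some inner column misses $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A cycle encloses no column, since every column has a boundary edge. A path cuts off a disk properly contained in $L$, which would be a nontrivial lobe of $A$ if it were not empty.

By Lemma~\ref{lem:grow}(a), $A$ is not maximal, so it is a class. The edge $e$ is not free, by Lemma~\ref{lem:basic}(a). If it were a boundary edge, the empty disk would be a union of bigons and $e$ would lie in $A$.

(b) Apply (a) to two boundary edges at the column.

(c) Extend the edge to a path or cycle using $\lambda-\epsilon$, and apply (a) to the owner. The only remaining possibility is that the owner is a class and the edge joins its two rim columns. But then the disk cut off contains all the inner columns, since these have boundary edges, and so it is not empty.

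(d) By (c), such an edge would join a rim column to an inner column. So $A$ is not a class, and is therefore maximal. Extend the edge by a boundary edge of $A$ at the inner column and by the owner's edge at the rim column. The resulting path contradicts (a).

(e) Otherwise every edge of $L-\epsilon$ lies in $A$, by (a). Then $\epsilon\in A$ by Lemma~\ref{lem:grow}(a).
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:key}
Let $A$ be a class or a maximal cluster. Let $\U$ be a family of reduced lobes, each owned by $A$ or by a class disjoint from $A$, and let $W$ be the set of their inner columns. Assume that
\begin{itemize}
\item every owner meets a column of $W$;
\item $A$ meets some but not all columns of $W$;
\item no member of $\U$ properly contains a nontrivial lobe of $A$.
\end{itemize}
Then, after exchanging left and right if necessary, there are columns $\ell<r$ in $W$ such that $A$ meets $r$ but not $\ell$. Moreover there is a disk $F$ as in Lemma~\ref{lem:threshold} whose path has the following properties.
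\begin{enumerate}
\item The last edge lies in $A$, and the class of the first edge meets $\ell$.
\item Each interior edge not in $A$ joins $\ell$ or $r$ to the rim of a member of $\U$. That column is inner in this member and meets its owner.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\ell<r$ consecutive in $W$ so that $A$ meets $r$ but not $\ell$. By Lemma~\ref{lem:lobe}(b), a column of $W$ that meets $A$ meets no other owner. The columns met by an owner form an interval that intersects $W$. So an owner other than $A$ that meets a column in $[\ell,r]$ must meet $\ell$.

\smallskip
\emph{A complex.} If one member of $\U$ has both $\ell$ and $r$ as inner columns, let $S$ be that member with $\epsilon$ and the face next to $\epsilon$ removed.

Otherwise, for $u\in\{\ell,r\}$, choose a member $L_u$ in which $u$ is inner. Cut $L_u$ along the edges that run from $u$ to the rim or to $\bdry B$. Let $S_u$ consist of these edges and the closed pieces not containing $\epsilon$. Put $S=S_\ell\cup S_r$.

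In both cases $S$ contains every edge at $\ell$ or $r$ whose other end is on $\bdry B$ or in a column of $[\ell,r]$. Let $Y$ be the union of $S$, of $|A|$, and of $|C|$ for each owner $C$ that meets $\ell$.

\smallskip
\emph{A cocycle.} Give each edge end of $Y$ a value, as follows.
\begin{itemize}
\item An end on $\bdry B$ has value $0$.
\item An end at a column of $W$ has value $1$ if that column meets $A$, and $0$ otherwise.
\item At any other column, an end of an edge of $A$ has value $1$, and an end of an edge of another owner has value $0$. An end in $S$ at such a column lies on the rim of a chosen member. It has value $1$ if $A$ owns that member, and $0$ otherwise.
\end{itemize}
By Lemma~\ref{lem:lobe}(c) and (d), these rules could conflict only at a column $w\notin W$ on the rims of both $L_\ell$ and $L_r$. Moreover one of these, say $L_u$, would be owned by a class $C\neq A$, and the other, $L_{u'}$, by $A$.

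In that case $S_u$ meets $w$, if at all, in an arc bounded by an edge of $C$ and an edge to $u$. Neither of these edges lies in $A$, by (d), and neither has an end at an inner column of $L_{u'}$. So neither lies in $S_{u'}$, by (c). On the other hand, if $S_{u'}$ meets $w$, it does so in an arc containing an end of an edge of $A$, and this edge is not in $S_u$ by (d). Thus the two arcs are disjoint, and the values are well defined.

The two ends at any corner of a face of $Y$ have the same value. Assigning to a directed edge its initial value minus its terminal value therefore defines a homomorphism $\phi\colon H_1(Y)\to\mathbb Z$.

Let $x_0$ be a boundary edge at $\ell$ and $x_1$ a boundary edge at $r$, both directed toward $\bdry B$. Then $c=x_1-x_0$ satisfies $\phi(c)=1$. Now consider edges of $Y$ all of whose columns lie in $[\ell,r]$, and regard each of $N$ and $\bdry B$ as a point. Such a boundary edge of value $v$ is homologous to $x_v$, and such an interior edge from value $v$ to value $v'$ is homologous to $x_v-x_{v'}$. There are three reasons.
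\begin{itemize}
\item All boundary edges at $\ell$ are homologous in $S$, as are all those at $r$.
\item The complexes $|A|$ and $|C|$ are simply connected.
\item An interior edge of $S$ at $\ell$ or $r$ cuts off a disk in $S$ once it is extended by boundary edges at inner columns, and by $\lambda-\epsilon$ at the rim.
\end{itemize}

\smallskip
\emph{The disk.} Let $\E$ consist of the non-free edges of $Y$ and all edges with an end in a column $\leq\ell$ or $\geq r$. Direct a boundary edge between $\ell$ and $r$ toward $\bdry B$ exactly when its value is $1$. Let $F$ be given by Lemma~\ref{lem:threshold}.

Then $\bdry F\subset Y$. The first edge of the path has value $0$ and the last has value $1$, which gives (1). So $F$ is not a face of any of the clusters used, and its interior misses $Y$.

By Lemma~\ref{lem:lobe}(c), an interior edge of the path either lies in $A$, begins at $r$, or ends at $\ell$. Hence the value never increases along it, and
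\[
[\bdry F]=kc,\qquad k=1+\#\{\text{interior edges of the path from value $1$ to value $0$}\}.
\]
Since $\phi(c)=1$, the class $c$ has order $k$ in $H_1(Y\cup F)$. By Alexander duality, a compact polyhedron in $\mathbb R^3$ has torsion-free first homology. So $k=1$, and each interior edge of the path has the same value at both ends. This gives (2).
\end{proof}

Call a reduced lobe owned by a class \emph{tight} if one of its inner columns meets its owner, and \emph{loose} otherwise. Call a nonempty family of lobes \emph{closed} if every owner meets an inner column of some member.

\begin{lemma}\label{lem:tight}
In a closed family of loose lobes, some member properly contains a tight lobe. Consequently a tight lobe exists.
\end{lemma}

\begin{proof}
Take a counterexample $\U$ whose largest member has as few faces as possible. Let $A$ be a class that meets the set $W$ of inner columns.

Suppose no member properly contains a nontrivial lobe of $A$. If $A$ met all of $W$, then by Lemma~\ref{lem:lobe}(b) it would own every member, and the members would be tight. So Lemma~\ref{lem:key} applies. Since the members are loose, the path of $F$ has no interior edge. Then $F$ is a union of admissible bigons, and its first edge lies in $A$. This is impossible, since $A$ misses $\ell$.

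Thus each class $A$ meeting $W$ has a reduced lobe $L(A)$ properly contained in a member of $\U$, and $L(A)$ is loose. Send $A$ to a class meeting an inner column of $L(A)$. The lobes along a cycle of this map form a smaller counterexample.

Finally, every class owns a reduced lobe. If none of these were tight, the same construction would give a closed family of loose lobes, and hence a tight lobe after all.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cluster}]
Choose a tight lobe $L_0$ that properly contains no tight lobe. Let $A_0$ be its owner, and let $M$ be a maximal cluster containing $A_0$.

Consider the classes that meet an inner column of $L_0$. Call such a class $A$ \emph{terminal} if $L_0$ properly contains no nontrivial lobe of $A$. For every other such class, choose a reduced lobe $L(A)$ properly contained in $L_0$; it is loose. Write $A\succ A'$ if $A'$ meets an inner column of $L(A)$. By Lemma~\ref{lem:tight} and the choice of $L_0$, this relation has no cycles.

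\smallskip
\emph{Step 1: every terminal class lies in $M$.} Let $A\neq A_0$ be terminal. By Lemma~\ref{lem:lobe}(b), $A$ misses the inner columns that meet $A_0$. So Lemma~\ref{lem:key} applies to $A$ and $\{L_0\}$.

The path of $F$ has an interior edge, for otherwise its first edge would lie in $A$. By property (2), $\ell$ meets $A_0$, and every interior edge of the path joins $\ell$ to the rim of $L_0$. By Lemma~\ref{lem:lobe}(a), each such edge cuts off an empty disk together with two edges of $A_0$. So it lies in $M$. The first edge of the path lies in $A_0$, by property (1) and Lemma~\ref{lem:lobe}(b). Now Lemma~\ref{lem:grow}(b) puts the last edge in $M$, and hence $A\subset M$.

\smallskip
\emph{Step 2: every edge of $L_0$ lies in $M$.} Otherwise $L_0$ contains a reduced nontrivial lobe $R$ of $M$. By Lemma~\ref{lem:lobe}(e), some inner column of $R$ misses $M$. Let $C_1$ be a class meeting that column. Choose $R$ and $C_1$ so that no class arising in this way can be reached from $C_1$ by $\succ$.

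By Step 1 there is a chain $C_1\succ\dots\succ C_k\succ C_{k+1}$ in which only $C_{k+1}$ lies in $M$. By the choice of $C_1$, none of $L(C_1),\dots,L(C_k)$ contains a nontrivial lobe of $M$. Therefore Lemma~\ref{lem:key} applies to $A=M$ and the family $\{R,L(C_1),\dots,L(C_k)\}$.

The lobes $L(C_i)$ are loose. So an interior edge of the path that is not in $M$ would join $r$ to the rim of $R$, which Lemma~\ref{lem:lobe}(a) excludes. By Lemma~\ref{lem:grow}(b), the first edge lies in $M$ as well. Its class meets $\ell$, whereas $M$ misses $\ell$. This is a contradiction.

\smallskip
\emph{Step 3: every edge lies in $M$.} Otherwise $P$ contains a reduced nontrivial lobe $R$ of $M$. By Step 2, $L_0$ is also a reduced lobe of $M$. Apply Lemma~\ref{lem:key} to $M$ and $\{R,L_0\}$, and obtain a contradiction exactly as in Step 2.
\end{proof}

\subsection{The overpass}

\begin{proof}[Proof of Proposition~\ref{prop:d=1}]
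Take $\alpha$ to be the horizontal segment in the row that contains the tip found in Lemma~\ref{lem:tip}. Let $N_0$ be the part of $N$ from just left of the column $1$ to just right of the column $p$. It misses $\tau$.

By Theorem~\ref{thm:cluster}, all the edges form a cluster. Its faces are admissible, so they meet $N$ only in $N_0$. Let $Y_0$ be the union of $\bdry B$, $N_0$, and the edges and faces of this cluster. It collapses to $\bdry B\cup e_0\cup N_0$ across faces that miss $\tau\cup\alpha$.

Hence a regular neighborhood of $Y_0$ is a collar of $\bdry B$ that $\tau$ crosses in vertical arcs. Let $B^-$ be the complementary ball. The part of $\alpha$ outside $B^-$ is parallel to an arc $\alpha_0\subset\bdry B^-$. It remains to show that the two arcs of $\alpha\cap B^-$, which will be the legs, lie in a system of bridge disks for $\tau\cap B^-$.

Since $Y_0$ contains every column and every edge, $P\cap B^-$ consists of disks. They miss the legs, and they cut $B^-$ into balls containing at most one strand each. The bigon of Lemma~\ref{lem:tip}, together with the end of its row, gives a further disk in $B^-$. This disk meets $\tau$ once, contains one leg, and misses the other leg. If both legs lie in the same ball, then a parallel copy of this disk separates them.

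So disks with at most one puncture cut $B^-$ into balls, each containing at most one arc of $\tau$ and at most one leg. Each of these arcs is unknotted, since $\tau$ is rational.

A ball containing a leg lifts to a ball that meets $K$ in one arc. Suppose this arc is knotted. Then $K=K_1\#K_2$ with $K_1\subset H$ and $K_2\subset S^3$ nontrivial. The distance $1$ surgery $H'$ is then the union of the exteriors of $K_1$ and $K_2$ along a torus. Both exteriors have incompressible boundary, the first by Lemma~\ref{lem:cover}. So $\bdry H'$ is incompressible. This is false, because $Q$ lifts to compressing disks.

Thus the arc is unknotted, and the exterior of the leg in its ball is a $2$--tangle whose cover is a solid torus. This tangle is rational. The original arc of $\tau$ is recovered by joining two of its endpoints along a boundary arc $a$. The lift of $a$ is a longitude of the solid torus, since attaching a $2$--handle along it gives a ball. Hence the $2$--tangle has bridge disks whose shadows meet $a$ only at its ends. They combine to give a bridge disk containing the leg.

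Now reassemble the balls. Move the shadows off the unpunctured gluing disks, and match them up in the punctured one if it is present. This gives disjoint bridge disks for $\tau\cap B^-$ that contain both legs. So $\alpha$ is an overpass.
\end{proof}

\subsection{A related conjecture}
If $\alpha_0$ misses the part of a shadow between the foot of a leg and an endpoint of $\tau$, then that leg can be slid to the endpoint and disappears. The knot $K$ then has bridge number at most $1$. Both legs disappear when $d\geq2$. The distance $1$ families II--IV of \cite{BB} show that this cannot be expected in general. The best possible form of Theorem~\ref{thm:main} would therefore be the following, which we have not proved.

\begin{conj}
The site of an RSR between rational tangles is an overpass with at most one leg.
\end{conj}

\end{document}
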